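\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\FIO}{\mathrm{FIO}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Symmetries of modulation spaces]{Characterization of the symmetries of modulation spaces by coarse symplectic maps}
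\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Metaplectic operators permute the weighted modulation spaces, moving the weight by a linear symplectic map. We determine all the operators which permute these spaces and preserve the unweighted one, and all the maps of phase space which they implement.

The Gabor matrix of such an operator is concentrated along the graph of a quasi-isometry $\chi$ of $\R^{2d}$. Our main result is that a quasi-isometry occurs if and only if it preserves the action $\oint\xi\cdot dx$ of every closed curve up to a constant times the length of the curve. The operator can then be chosen unitary. No smoothness, generating function or Hamiltonian is assumed.

In particular, every bi-Lipschitz canonical transformation has a unitary quantization. We also identify the outer $*$-automorphism group of the algebra of pseudodifferential operators of class $S^0_{0,0}$, and we show that a Schr\"odinger evolution which permutes the modulation spaces always follows a classical motion of the above kind.
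\end{abstract}

\maketitle

\section{Introduction}

Modulation spaces, which go back to H. G. Feichtinger \cite{Fei}, measure a function through its distribution in phase space. Let $\pi(z)$ be the time-frequency shift by $z=(x,\xi)\in\R^{2d}$ and let $\varphi$ be the standard Gaussian. The short-time Fourier transform (STFT) of $f\in\cS'(\R^d)$ is
\[
Vf(z)=\la f,\pi(z)\varphi\ra,
\]
and $f$ belongs to $M^p_m(\R^d)$ when $m\,Vf\in L^p(\R^{2d})$. Here $0<p\le\infty$, and $m$ ranges over the class $\mathscr P$ of polynomially moderate weights. By varying $m$ one can prescribe decay in any region of phase space.

Symplectic geometry enters through the metaplectic operators. For $\chi\in Sp(d,\R)$, the operator $U=\mu(\chi)$ transports the Wigner distribution along $\chi$, and
\begin{equation}\label{I1}
U:M^p_{m\circ\chi}(\R^d)\longrightarrow M^p_m(\R^d)\quad\text{is an isomorphism for every }m\in\mathscr P.
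\end{equation}
This describes, in particular, the Schr\"odinger evolution for a quadratic Hamiltonian. Cordero and Rodino \cite{CR} proposed to organize time-frequency analysis around these operators. They attached a representation $W_\cA(f,g)=\mu(\cA)(f\otimes\bar g)$ to each $\cA\in Sp(2d,\R)$, used the shift-invertible ones to characterize modulation spaces, and applied them to Schr\"odinger equations. The role of shift-invertibility has since been clarified in \cite{CG,CGex,Gi}, see the survey \cite{CCGR}. The metaplectic operators which are bounded on the mixed-norm spaces were determined in \cite{FS}.

In these works the symplectic group is given in advance. We ask instead which geometry the modulation spaces themselves determine. Which operators permute the spaces $M^p_m$? And for which maps $\chi$, linear or not, does an operator with the property \eqref{I1} exist?

The first question is the easier one. We show in Theorem \ref{rigid} that an operator which permutes the spaces $M^p_m$ and preserves $M^p$ satisfies
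\begin{equation}\label{I2}
|\la U\pi(z)\varphi,\pi(w)\varphi\ra|\le C_N\la w-\chi(z)\ra^{-N},\qquad N\ge0,
\end{equation}
for a quasi-isometry $\chi$ of $\R^{2d}$, which is unique up to a bounded error. The operators satisfying \eqref{I2} form the class $\FIO(\chi)$. For canonical transformations $\chi$, such classes of Fourier integral operators were studied by Tataru \cite{Ta} and by Cordero, Gr\"ochenig, Nicola and Rodino \cite{CGNR}; a related definition is due to Bony \cite{Bony}. They are stable under composition and inversion, and they contain the propagators of smooth Hamiltonians whose derivatives of order at least two are bounded. The class $\Psi=\FIO(\id)$ consists of the pseudodifferential operators with symbol in $S^0_{0,0}$.

The second question thus asks when $\FIO(\chi)$ contains an invertible operator. The usual constructions of such operators start from a Hamiltonian or from a generating function. To our knowledge, no existence theorem was available for a general bi-Lipschitz canonical transformation, and no criterion for a general map. The answer is given by Poincar\'e's integral invariant. We call a Lipschitz quasi-isometry $\chi$ \textbf{coarsely symplectic} if
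\begin{equation}\label{I3}
\Big|\oint_{\chi\circ\gamma}\xi\cdot dx-\oint_\gamma\xi\cdot dx\Big|\le C\,\mathrm{length}(\gamma)
\end{equation}
for all closed Lipschitz curves $\gamma$. Definition \ref{defcs} gives a discrete form of this condition, which applies to every quasi-isometry. Our main result, Theorem \ref{main}, is the following.

\smallskip
\emph{Let $\chi$ be a quasi-isometry of $\R^{2d}$. An operator with the property \eqref{I1} exists if and only if $\chi$ is coarsely symplectic. In that case it can be chosen unitary on $L^2(\R^d)$.}
\smallskip

Write $Sp_c(d)$ for the set of coarsely symplectic maps, two maps being identified when their difference is bounded. It is a group, and we obtain (Corollary \ref{out})
\begin{equation}\label{I4}
\{\text{symmetries}\}/\{\text{invertible elements of }\Psi\}\;\cong\;Sp_c(d)\;\cong\;\mathrm{Out}(\Psi),
\end{equation}
where $\mathrm{Out}(\Psi)$ is the group of $*$-automorphisms of $\Psi$ modulo the inner ones. This is a counterpart for $S^0_{0,0}$ of the theorem of Duistermaat and Singer \cite{DS} on isomorphisms between algebras of classical pseudodifferential operators.

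It is instructive to compare \eqref{I4} with the rigidity theory of uniform Roe algebras \cite{SW,BV}. There the Hilbert space has a localized orthonormal basis, and every bijective coarse equivalence is implemented by a permutation of that basis. On $\Z^{2d}$ the only constraint is therefore one of volume \cite{Whyte}. A volume constraint is also what the density arguments of Gabor analysis \cite{RS} detect. In our setting it is not enough, and the symplectic form itself is recovered. A linear map is coarsely symplectic only if it belongs to $Sp(d,\R)$, and the volume preserving map $(x,\xi)\mapsto(x,\xi+a(x))$ is coarsely symplectic only if $a$ is a gradient up to a bounded error. In the positive direction, every bi-Lipschitz canonical transformation has a unitary quantization. These consequences, and those for Schr\"odinger equations, are in Section \ref{S7}.

Let us describe the proof. Both directions use a family of supersymmetric oscillators attached to $\chi$, and the same deformation of their potentials (Section \ref{S4}). The deformation has to be uniform over all of phase space. We obtain this from the finiteness of homotopy groups of spheres, in the spirit of Ferry and Weinberger \cite{FW}. If a unitary $U\in\FIO(\chi)$ exists, the deformation fixes the phases of the wave packets $U\pi(z)\varphi$ in a uniformly continuous way, and this gives \eqref{I3} (Section \ref{S5}). Conversely, \eqref{I3} allows us to join two Dirac operators whose kernels are copies of $L^2(\R^d)$, placed along the graph of $\chi$ in two different ways. The kernels then have the same class in $K$-theory, and a cancellation theorem produces the operator (Section \ref{S6}).

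Several ingredients are borrowed. Multiplication by an oscillator comes from the embedding proof of the index theorem \cite{AS}, see also \cite{HKT}. The lowest Landau level was treated as a coarse index, in the sense of Roe \cite{Roe}, by Ludewig and Thiang \cite{LT}. The cancellation argument is due to Bass and Warfield \cite{War}, and the stable rank estimate to Rieffel \cite{Rie}. Cancellation of projective modules was used for the existence of Gabor frames in \cite{JL}.

Our existence proof gives no formula for the unitary operator and no explicit constants in \eqref{I2}. We do not treat the spaces $M^{p,q}$ with $p\ne q$.

\section{Time-frequency analysis tools}

\textbf{Notations.} We put $n=2d$, $X=\R^{n}$ and $\la z\ra=(1+|z|^2)^{1/2}$. The inner product $\la f,g\ra$ is conjugate-linear in $g$. For $z=(x,\xi)$ and $w=(y,\eta)$ let
\[
\sigma(z,w)=\xi\cdot y-x\cdot\eta,\qquad \theta=\tfrac12\sigma(z,dz).
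\]
The form $\theta$ differs from $\xi\cdot dx$ by an exact form. A differential form is bounded if its coefficients are bounded. We use the symmetric time-frequency shifts
\[
\pi(z)f(t)=e^{2\pi i\xi\cdot(t-x/2)}f(t-x),
\]
and we write $Z=(t,(2\pi i)^{-1}\partial_t)$ for the vector of position and momentum operators. Then $\pi(z)\pi(w)=e^{\pi i\sigma(z,w)}\pi(z+w)$ and, on $\cS(\R^d)$,
\begin{equation}\label{dpi}
\pi(z)^*Z\pi(z)=Z+z,\qquad d\pi(z)=2\pi i\,\pi(z)\big(\sigma(dz,Z)-\theta\big).
\end{equation}
Operators on $\cS'=\cS'(\R^d)$ are always linear and weak$^*$ continuous. An automorphism of $\cS'$ is such an operator with an inverse of the same kind.

\subsection{Modulation spaces}
We refer to \cite{Gro,CRbook}, and to \cite{GS} for $p<1$. With $\varphi(t)=2^{d/4}e^{-\pi t^2}$, the STFT is an isometry $V:L^2(\R^d)\to L^2(X)$, and
\[
|\la\pi(z)\varphi,\pi(w)\varphi\ra|=e^{-\pi|z-w|^2/2}.
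\]
The class $\mathscr P$ consists of the positive continuous functions $m$ on $X$ such that $m(z+w)\le Cm(z)\la w\ra^s$ for some $C,s$. We set $\|f\|_{M^p_m}=\|m\,Vf\|_{L^p}$. An equivalent (quasi-)norm is the $\ell^p(\Z^n)$ norm of the suprema of $m|Vf|$ over the unit cubes. In particular,
\begin{equation}\label{pointwise}
m(z)|Vf(z)|\lesssim\|f\|_{M^p_m},\qquad \|\pi(z)\varphi\|_{M^p_m}\lesssim m(z).
\end{equation}
Replacing $\varphi$ by another non-zero Schwartz window gives an equivalent norm. We have $M^2=L^2$, and $\cS$ is the intersection of the spaces $M^p_m$, $m\in\mathscr P$.

\subsection{Quasi-isometries and Gabor matrices}
Two maps of $X$ are \emph{close} if their difference is bounded. A map $\chi:X\to X$ is a \emph{quasi-isometry} if
\[
|\chi(z)-\chi(z')|\le C(1+|z-z'|)
\]
and there is a map $\psi$ with the same property such that $\chi\circ\psi$ and $\psi\circ\chi$ are close to the identity. The letter $\psi$ will always denote such a quasi-inverse. Note that
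\[
\la w-\chi(z)\ra\asymp\la\psi(w)-z\ra .
\]
If $(\eta_\lambda)$ is a smooth partition of unity formed by the lattice translates of a compactly supported function, then $\sum_\lambda\eta_\lambda\chi(\lambda)$ is smooth, Lipschitz and close to $\chi$. All our notions depend only on the closeness class. Unless we say otherwise, $\chi$ and $\psi$ are therefore taken smooth and Lipschitz.

The Gabor matrix of a continuous operator $T:\cS\to\cS'$ is
\[
k_T(w,z)=\la T\pi(z)\varphi,\pi(w)\varphi\ra,\qquad\text{so that}\quad VTf(w)=\int_Xk_T(w,z)Vf(z)\,dz .
\]

\begin{definition}
We write $T\in\FIO(\chi)$ if $|k_T(w,z)|\le C_N\la w-\chi(z)\ra^{-N}$ for every $N$. We put $\Psi=\FIO(\id)$.
\end{definition}

With the best constants $C_N$ as seminorms, $\Psi$ is a Fr\'echet algebra. It coincides with the algebra of Weyl operators whose symbols are bounded together with all their derivatives \cite{GR}. By Beals' theorem \cite{Beals}, it contains the inverse of each of its elements which is invertible on $L^2$. Its group of invertible elements is thus open, so inversion is continuous and $\Psi$ is stable under the holomorphic functional calculus.

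The first three statements below are known for canonical transformations \cite{Ta,CGNR}.

\begin{proposition}\label{calc}
Let $\chi,\chi'$ be quasi-isometries.
\begin{itemize}
\item[(i)] Every $T\in\FIO(\chi)$ is continuous on $\cS$ and $\cS'$, and is bounded from $M^p_{m\circ\chi}$ to $M^p_m$ for all $0<p\le\infty$, $m\in\mathscr P$.
\item[(ii)] $\FIO(\chi)\FIO(\chi')\subset\FIO(\chi\circ\chi')$ and $\FIO(\chi)^*=\FIO(\psi)$.
\item[(iii)] If $T\in\FIO(\chi)$ is invertible on $L^2$, then $T^{-1}\in\FIO(\psi)$, and $T(T^*T)^{-1/2}$ is a unitary element of $\FIO(\chi)$.
\item[(iv)] Fix $p$. An operator on $\cS'$ which maps $M^p_{m\circ\chi}$ into $M^p_m$ for every $m\in\mathscr P$ belongs to $\FIO(\chi)$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $m(w)\lesssim m(\chi(z))\la w-\chi(z)\ra^s$. For large $N$, the rows and columns of the matrix $\la\lambda-\chi(\mu)\ra^{-N}$, $\lambda,\mu\in\Z^n$, are bounded in $\ell^{\min(p,1)}$. Hence this matrix is bounded on $\ell^p$, which gives the estimate in (i). Continuity on $\cS$ follows, and continuity on $\cS'$ follows by taking adjoints. Part (ii) is obtained by composing the Gabor matrices. For (iii), note that $T^*T\in\Psi$ and $T^{-1}=(T^*T)^{-1}T^*$.

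Let us prove (iv). By the closed graph theorem and \eqref{pointwise},
\begin{equation}\label{cg}
m(w)|k_T(w,z)|\le C_m\,m(\chi(z)),\qquad m\in\mathscr P.
\end{equation}
Suppose that $|k_T(w_j,z_j)|\ge j\la w_j-y_j\ra^{-N}$, where $y_j=\chi(z_j)$. Taking $m=1$ shows that $r_j=|w_j-y_j|\to\infty$. We contradict \eqref{cg} by finding $m\in\mathscr P$ with $m(w_j)\gtrsim r_j^Nm(y_j)$ along a subsequence. Since $\mathscr P$ is stable under $m\mapsto1/m$, we may assume $|w_j|\ge|y_j|$, so that $|w_j|\ge r_j/2$. If $(y_j)$ has a bounded subsequence, take $m=\la\cdot\ra^N$. Otherwise pass to a subsequence with $|y_{j+1}|\ge2|w_j|$. Then $|w_j-y_i|\ge r_j/4$ for all $i,j$, and $m=(1+\mathrm{dist}(\cdot,\{y_i\}))^N$ has the required property.
\end{proof}

\subsection{Coarse symplectic maps}
A \emph{chain} with $k$ steps is a sequence $z_0,\dots,z_k$ with $|z_{j+1}-z_j|\le1$. It is closed if $z_k=z_0$. Recall that the integral of $\theta$ over the segment $[z,z']$ is $\frac12\sigma(z,z')$.

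\begin{definition}\label{defcs}
A quasi-isometry $\chi$, not necessarily continuous, is \textbf{coarsely symplectic} if there is $C$ such that, for every closed chain with $k$ steps,
\[
\Big|\sum_{j=0}^{k-1}\sigma(\chi(z_j),\chi(z_{j+1}))-\sum_{j=0}^{k-1}\sigma(z_j,z_{j+1})\Big|\le Ck .
\]
\end{definition}

If the points $w_j=\chi(z_j)$ are replaced by $w_j+h_j$, the first sum changes by
\[
\sum_j\big(\sigma(h_j,w_{j+1}-w_{j-1})+\sigma(h_j,h_{j+1})\big),
\]
with indices modulo $k$. This is $O(k)$ for bounded $h_j$. So the definition depends only on the closeness class. The differential form of this identity, for Lipschitz maps $\chi$ and $h$, is
\begin{equation}\label{shift}
(\chi+h)^*\theta=\chi^*\theta+\tfrac12d\big(\sigma(\chi,h)\big)+\sigma(h,d\chi)+\tfrac12\sigma(h,dh).
\end{equation}

\begin{lemma}\label{action}
Let $\chi$ be a smooth Lipschitz quasi-isometry and $b=\chi^*\theta-\theta$. The following are equivalent:
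\begin{itemize}
\item[(i)] $\chi$ is coarsely symplectic;
\item[(ii)] there are $\delta,C>0$ and $\phi_0:X\to\R$ such that
\[
\Big|\phi_0(z')-\phi_0(z)-\int_{[z,z']}b\Big|\le C\qquad\text{for }|z-z'|\le\delta;
\]
\item[(iii)] there is a smooth real function $\phi$ such that $b-d\phi$ is bounded.
\end{itemize}
\end{lemma}

\begin{proof}
For $|z-z'|\le1$ we have $\int_{[z,z']}\chi^*\theta=\frac12\sigma(\chi(z),\chi(z'))+O(1)$. Hence (i) means that $|\int_\gamma b|\le Ck$ for the polygon $\gamma$ of every closed chain with $k$ steps. This follows from (iii).

Assume (i), and let $\phi_0(z)$ be the infimum of $\int_\gamma b+Ck$ over all chains from $0$ to $z$. It is finite, as one sees by closing each of them with a fixed chain from $z$ to $0$. Adding one step to a chain gives (ii) with $\delta=1$.

Assume (ii). Take a lattice partition of unity $(\eta_\lambda)$ with $\eta_\lambda$ supported in the ball $|z-\lambda|\le\delta$, and put $\phi_\lambda(z)=\phi_0(\lambda)+\int_{[\lambda,z]}b$. On that ball $\phi_\lambda-\phi_0=O(1)$. Since $db=\chi^*d\theta-d\theta$ is bounded, the homotopy formula in Poincar\'e's lemma also gives $d\phi_\lambda-b=O(1)$ there. For $\phi=\sum\eta_\lambda\phi_\lambda$, the form
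\[
d\phi-b=\sum\eta_\lambda(d\phi_\lambda-b)+\sum(\phi_\lambda-\phi_0)\,d\eta_\lambda
\]
is bounded.
\end{proof}

Condition (iii) gives \eqref{I3}, and \eqref{I3} applied to polygons gives (i). By \eqref{shift}, applied along the curve, \eqref{I3} is unchanged when $\chi$ is replaced by a close Lipschitz map. Thus Definition \ref{defcs} agrees with \eqref{I3} for Lipschitz maps.

\section{The symmetries of modulation spaces}

\begin{definition}
Fix $0<p\le\infty$. An automorphism $U$ of $\cS'$ is a \textbf{symmetry} of the spaces $M^p_m$ if $U(M^p)=M^p$ and if, for every $m\in\mathscr P$, both $U(M^p_m)$ and $U^{-1}(M^p_m)$ are of the form $M^p_{m'}$ with $m'\in\mathscr P$.
\end{definition}

The condition $U(M^p)=M^p$ is a normalization. It excludes operators, such as powers of the harmonic oscillator, which multiply every weight by a fixed one.

\begin{theorem}\label{rigid}
For an automorphism $U$ of $\cS'$ the following are equivalent:
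\begin{itemize}
\item[(i)] $U$ is a symmetry for some $p$;
\item[(ii)] $U$ is a symmetry for every $p$;
\item[(iii)] $U\Psi U^{-1}=\Psi$, and $U(M^p)=M^p$ for some $p$;
\item[(iv)] $U$ is invertible on $L^2$ and belongs to $\FIO(\chi)$ for some quasi-isometry $\chi$.
\end{itemize}
The closeness class of $\chi$ is determined by $U$.
\end{theorem}

\begin{proof}
Proposition \ref{calc}(i),(iii) gives (iv)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial. By Proposition \ref{calc}(i),(iv), $\Psi$ is the set of operators on $\cS'$ which preserve every $M^p_m$. Hence (i)$\Rightarrow$(iii).

Assume (iii). Convergence in $\Psi$ implies weak$^*$ convergence on each element of $\cS'$. By the closed graph theorem, $T\mapsto UTU^{-1}$ is continuous on $\Psi$. The projections onto the vectors $\pi(z)\varphi$ form a bounded subset of $\Psi$. Their images are the operators $\la\cdot,g_z\ra f_z$, where
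\[
f_z=U\pi(z)\varphi,\qquad g_z=(U^{-1})^*\pi(z)\varphi .
\]
Consequently $f_z,g_z\in\cS$, $\la f_z,g_z\ra=1$, and
\begin{equation}\label{rankone}
|Vf_z(w)|\,|Vg_z(w')|\le C_N\la w-w'\ra^{-N}
\end{equation}
uniformly in $z$. Let $a$ and $a'$ be the maxima of $|Vf_z|$ and $|Vg_z|$, and let $\chi(z)$ be a point where the second one is attained. Then
\[
|Vf_z(w)|\le\min\big(a,\;C_N\,a'^{-1}\la w-\chi(z)\ra^{-N}\big).
\]
Bounding the minimum by the geometric mean, we get
\[
1\le a'\|Vf_z\|_{L^1}\lesssim(aa')^{1/2}.
\]
Together with \eqref{rankone}, this shows that $aa'\asymp1$ and that the maximum of $|Vf_z|$ is attained at bounded distance from $\chi(z)$. It also shows that $\|f_z\|_{M^p}\asymp a$. But $U^{\pm1}$ are bounded on $M^p$, again by the closed graph theorem, so $a\asymp a'\asymp1$. Therefore
\begin{equation}\label{conc}
|Vf_z(w)|+|Vg_z(w)|\le C_N\la w-\chi(z)\ra^{-N},\qquad |k_{U^{-1}}(z,\chi(z))|=a'\gtrsim1 .
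\end{equation}
For $|z-z'|\le1$ we have $|\la f_z,g_{z'}\ra|\ge e^{-\pi/2}$, and \eqref{conc} forces $|\chi(z)-\chi(z')|\lesssim1$. Hence $|\chi(z)-\chi(z')|\lesssim1+|z-z'|$ for all $z,z'$.

The same argument for $U^{-1}$ gives a map $\psi$ with this property and with
\[
|k_{U^{-1}}(z,w)|\le C_N\la z-\psi(w)\ra^{-N},\qquad |k_U(w,\psi(w))|\gtrsim1 .
\]
Comparison with \eqref{conc} shows that $\psi\circ\chi$ and $\chi\circ\psi$ are close to the identity. Thus $U\in\FIO(\chi)$ and $U^{-1}\in\FIO(\psi)$, which proves (iv). If also $U\in\FIO(\chi')$, the last lower bound shows that $\chi'\circ\psi$ is close to the identity, so $\chi'$ is close to $\chi$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $d\ge1$ and let $\chi$ be a quasi-isometry of $\R^{2d}$. The following are equivalent:
\begin{itemize}
\item[(i)] $\chi$ is coarsely symplectic;
\item[(ii)] $\FIO(\chi)$ contains a unitary operator;
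\item[(iii)] $\FIO(\chi)$ contains an operator which is invertible on $L^2(\R^d)$;
\item[(iv)] for some $0<p\le\infty$, there is an automorphism of $\cS'$ which maps $M^p_{m\circ\chi}$ onto $M^p_m$ for every $m\in\mathscr P$.
\end{itemize}
The operators in (ii) and (iii) have the property in (iv) for all $p$.
\end{theorem}

The equivalence of (ii), (iii) and (iv), and the last assertion, follow from Proposition \ref{calc}. We prove (ii)$\Rightarrow$(i) in Section \ref{S5} and (i)$\Rightarrow$(iii) in Section \ref{S6}.

\begin{corollary}\label{out}
The closeness classes of coarsely symplectic maps form a group $Sp_c(d)$ under composition. The map $U\mapsto\chi$ is a homomorphism from the group of symmetries onto $Sp_c(d)$, and its kernel is the group of invertible elements of $\Psi$. It induces an isomorphism between $Sp_c(d)$ and the group of $*$-automorphisms of $\Psi$ modulo conjugations by unitary elements of $\Psi$.
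\end{corollary}

\begin{proof}
Everything follows from Theorems \ref{rigid} and \ref{main} and Proposition \ref{calc}, once we know that each $*$-automorphism $\kappa$ of $\Psi$ is conjugation by a unitary symmetry. (This unitary is unique up to a scalar, because $\Psi$ contains all rank one operators with Schwartz kernel.)

Let $e$ be the projection onto $\varphi$ and $e'=\kappa(e)$. Choose a unit vector $\varphi'\in\cS$ in the range of $e'$. Since $e'\Psi e'=\C e'$, the projection $e'$ is the one onto $\varphi'$. From $eT^*Te=\|T\varphi\|^2e$ we get $\|\kappa(T)\varphi'\|=\|T\varphi\|$. Hence $U(T\varphi)=\kappa(T)\varphi'$ defines an isometry of $\Psi\varphi=\cS$ onto $\Psi\varphi'=\cS$, and $\kappa(T)=UTU^{-1}$. By the closed graph theorem $U^{\pm1}$ are continuous on $\cS$. So $U$ extends to an automorphism of $\cS'$, and Theorem \ref{rigid}(iii) applies with $p=2$.
\end{proof}

\begin{remark}
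The obstruction does not depend on the rapid decay in \eqref{I2}. Suppose that $T$ is invertible on $L^2$ and satisfies \eqref{I2} for a single $N>2d$. Let $K_r$ be the integral operator with kernel $k_T$ restricted to $|w-\chi(z)|\le r$. Then $V^*K_rV\in\FIO(\chi)$, and $V^*K_rV\to T$ in norm by Schur's test. Hence $\chi$ is coarsely symplectic.
\end{remark}

\section{Oscillators and a deformation lemma}\label{S4}

\subsection{Supersymmetric oscillators}
For even $k$, let $\gamma_1,\dots,\gamma_k$ be anticommuting self-adjoint unitary matrices on $\mathbb S=\C^{2^{k/2}}$. The grading $\varepsilon=\pm i^{k/2}\gamma_1\cdots\gamma_k$ is a self-adjoint unitary which anticommutes with each $\gamma_j$. For $F\in\R^k$ put $\gamma(F)=\sum F_j\gamma_j$, so that $\gamma(F)^2=|F|^2$.

Let $D$ be a self-adjoint operator on a space $H\otimes\mathbb S$ which is odd, that is, $\varepsilon D=-D\varepsilon$. The product of its Cayley transform with $\varepsilon$ is a self-adjoint unitary. Hence
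\begin{equation}\label{graph}
\sP(D)=\sP_0-i(D+i)^{-1}\varepsilon,\qquad \sP_0=\tfrac12(1+\varepsilon),
\end{equation}
is an orthogonal projection.

\begin{lemma}\label{osc}
Suppose that $P_1,\dots,P_k$ can be arranged in pairs which form a multiple of the Schr\"odinger representation, with $[P,Q]=\pm(2\pi i)^{-1}$ within each pair and with different pairs commuting. Let $G$ be the lowest eigenspace of $\sum P_j^2$ and let $D=\sum\gamma_jP_j$. Then $0$ is isolated in the spectrum of $D$, and $\ker D=G\otimes s_0$ for an eigenvector $s_0$ of $\varepsilon$. If $q$ is the projection onto $\ker D$, then
\[
\sP(\tau D)\longrightarrow\sP_0\pm q\quad\text{in norm as }\tau\to\infty .
\]
\end{lemma}

\begin{proof}
The operator $D^2$ is the sum over the pairs of $P^2+Q^2\pm(2\pi)^{-1}i\gamma\gamma'$, where $\gamma,\gamma'$ are the corresponding matrices. The eigenvalues of $P^2+Q^2$ are $(2j+1)/2\pi$, $j\ge0$. The matrices $i\gamma\gamma'$ are commuting involutions with one-dimensional joint eigenspaces, and their product is $\pm\varepsilon$. This gives the spectrum and the kernel. Finally, $-i(\tau D+i)^{-1}\to-q$ in norm, and $q\varepsilon=\mp q$.
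\end{proof}

For $P_j=Z_j$ the space $G$ is spanned by the Gaussian. We shall also use the operators $P_j=(2\pi i)^{-1}\partial_j-\theta_j$ on $L^2(X)$. Here $G$ is the common kernel of the operators $P_{x_j}-iP_{\xi_j}$. It consists of the $u\in L^2(X)$ for which $e^{\pi|z|^2/2}u$ is an entire function of $x-i\xi$. By Bargmann's theorem \cite[Section 3.4]{Gro},
\begin{equation}\label{LLL}
G=V(L^2(\R^d)).
\end{equation}

\subsection{The deformation}
Put $\ell=n+4$ and write $v=(v',v'')\in X\times\R^4=\R^\ell$. To a quasi-isometry $\chi$ we attach the map
\begin{equation}\label{f}
\mathbf f(z,v)=\big(\psi(\chi(z)+v')-z,\;v''\big),\qquad z\in X,\ v\in\R^\ell .
\end{equation}
It is Lipschitz, and $c|v|-C\le|\mathbf f(z,v)|\le C\la v\ra$. Since $\psi\circ\chi$ is close to the identity, the proper map $\psi$ has degree $\pm1$. The same is then true of $\mathbf f(0,\cdot)$. The four extra variables serve to make some homotopy groups finite.

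\begin{lemma}\label{deform}
There are locally Lipschitz maps $F_s:X\times\R^\ell\to\R^\ell$, $0\le s\le1$, with $F_0=\mathbf f$ and $F_1(z,v)=\rho v$, $\rho=\mathrm{diag}(\pm1,1,\dots,1)$, such that, uniformly in $s$,
\begin{equation}\label{adm}
c|v|-C\le|F_s|\le C\la v\ra,\qquad|\nabla_vF_s|\le C,\qquad|\nabla_zF_s|\le C\la v\ra .
\end{equation}
Moreover $s\mapsto F_s$ is continuous for the norm $\sup_{z,v}\la v\ra^{-2}|F(z,v)|$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to maps of the sphere.} Choose $r_0\ge1$ so that $|\mathbf f(z,v)|\ge c|v|/2$ for $|v|\ge r_0$. For $r\ge r_0$ let $\mathbf f^r=\mathbf f$ where $|v|\le r$, and
\[
\mathbf f^r(z,v)=\frac{|v|}r\,\mathbf f\Big(z,\frac{rv}{|v|}\Big)\qquad\text{where }|v|\ge r .
\]
These maps satisfy \eqref{adm}. They join $\mathbf f=\mathbf f^\infty$ to $\mathbf f^{r_0}$, continuously in $1/r$ for the stated norm. Let $S$ be the unit sphere of $\R^\ell$, and put
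\[
g(z,\omega)=\mathbf f(z,r_0\omega)/|\mathbf f(z,r_0\omega)|,\qquad\omega\in S.
\]
Linear interpolation joins $\mathbf f^{r_0}$ to $|v|g(z,v/|v|)$. It respects \eqref{adm}, because the two maps point in the same direction for $|v|\ge r_0$.

It remains to find a Lipschitz homotopy $[0,1]\times X\times S\to S$ from $g$ to $(z,\omega)\mapsto\rho\omega$, and to extend it homogeneously in $v$. A uniformly continuous homotopy is enough. Indeed, we can approximate it uniformly by a Lipschitz map into $\R^\ell$, correct the two ends by linear interpolation, and divide by the length.

\emph{Step 2: maps of finite type.} Let $\mathfrak M$ be the space of continuous maps $S\to S$, with the uniform metric. Evaluation at a point is a fibration $\mathfrak M\to S$ with fibre $\Omega^{\ell-1}S$. The sphere $S$ has odd dimension $\ell-1=n+3$, so the groups $\pi_{k+\ell-1}(S)$, $k\ge1$, are finite by Serre's theorem \cite{Serre}. Hence
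\begin{equation}\label{finite}
\pi_k(\mathfrak M)\text{ is finite for }1\le k\le n+1,\text{ at every base point.}
\end{equation}
We regard $g$ as a Lipschitz map $X\to\mathfrak M$. Its image is relatively compact by the Arzel\`a--Ascoli theorem. Choose a cubical grid in $X$ so fine that $g$ varies by at most $1/4$ on each cube. At each vertex replace $g$ by an element of a fixed finite $1/4$-net of its image. Interpolate multilinearly on the cubes and divide by the length. The resulting map $g':X\to\mathfrak M$ is joined to $g$ by normalized linear interpolation, which is uniformly continuous. Moreover $g'$ is of \emph{finite type}: up to translation, it has only finitely many restrictions to the cubes of the grid.

\emph{Step 3: a homotopy of finite type.} The space $X$ is contractible and $g'(0)$ has degree $\pm1$. By Hopf's theorem there is a continuous homotopy $G:[0,1]\times X\to\mathfrak M$ from $g'$ to a constant $\rho$ as in the statement. We modify $G$, keeping its ends fixed, by induction on $k=0,\dots,n$.

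Suppose that, up to translation, $G$ has finitely many restrictions to the prisms $[0,1]\times Q$ over the cubes $Q$ of dimension less than $k$. For cubes $Q$ of dimension $k$, the restriction of $G$ to the boundary of $[0,1]\times Q$ then belongs to a finite list. By \eqref{finite}, the extensions of given boundary values to this $(k+1)$-cell fall into finitely many homotopy classes relative to the boundary. Choose one representative of each class, for each item of the list. On every such prism deform $G$ to the representative of its class. The homotopy extension property extends this deformation to $[0,1]\times X$.

After the step $k=n$, the homotopy $G$ has finitely many restrictions to the compact prisms of top dimension. It is therefore uniformly continuous on $[0,1]\times X\times S$.
\end{proof}

\section{Unitary operators preserve the action}\label{S5}

In this section $U\in\FIO(\chi)$ is unitary, and we prove that $\chi$ is coarsely symplectic. Consider the recentred wave packets
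\[
u_z=\pi(\chi(z))^*U\pi(z)\varphi,\qquad z\in X .
\]
They are unit vectors. They form a bounded subset of $\cS$, because $|Vu_z(w)|=|k_U(w+\chi(z),z)|$.

\begin{proposition}\label{section}
There is a continuous function $\phi_0:X\to\R$ such that $z\mapsto e^{-2\pi i\phi_0(z)}u_z$ is uniformly continuous with values in $L^2(\R^d)$.
\end{proposition}

For the proof we add two variables and work on $L^2(\R^{d+2})$, whose phase space is $\R^\ell=X\times\R^4$. We keep the notation $\pi$, $V$, $Z$, and identify $X$ with $X\times\{0\}$. The operator $\tilde U=U\otimes I$ belongs to $\FIO(\chi\times\id)$. Take $k=\ell$ in Section \ref{S4} and put
\[
H=L^2(\R^{d+2})\otimes\mathbb S,\qquad\cQ=M^2_{\la\cdot\ra}(\R^{d+2})\otimes\mathbb S .
\]
The space $\cQ$ is the common domain of the operators $Z_j$. It is compactly embedded in $H$, and $\|\pi(h)u-u\|\lesssim|h|\,\|u\|_\cQ$. For $F:\R^\ell\to\R^\ell$ we consider the localization operator
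\[
L_F=V^*\gamma(F)V .
\]
For the identity map, $L_{\id}=\sum\gamma_jZ_j$ is an oscillator as in Lemma \ref{osc}.

\begin{lemma}\label{loc}
If $F$ is Lipschitz and $c|v|-C\le|F(v)|\le C\la v\ra$, then $L_F$ is odd and self-adjoint with domain $\cQ$, and
\[
\|u\|_\cQ\lesssim\|L_Fu\|+\|u\| .
\]
The constant depends only on $c$, $C$ and the Lipschitz constant.
\end{lemma}

\begin{proof}
The kernel of the projection $e=VV^*$ has Gaussian decay. By Schur's test, $e$ preserves $L^2_{\la\cdot\ra}$ and $[e,\gamma(F)]$ is bounded. Multiplication by $\gamma(F)$ is self-adjoint on $L^2_{\la\cdot\ra}$, and differs by a bounded operator from $e\gamma(F)e+(1-e)\gamma(F)(1-e)$. The latter is therefore self-adjoint, and so is its restriction to the range of $e$, which is unitarily equivalent to $L_F$. Finally,
\[
\|L_Fu\|=\|e\gamma(F)Vu\|\ge\||F|Vu\|-C\|u\| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{section}]
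\emph{Step 1: a family of oscillators.} Let
\[
\Gamma_z=\pi(\chi(z))^*\tilde U\pi(z),\qquad D_z=\Gamma_zL_{\id}\Gamma_z^* .
\]
The kernel of $D_z$ is spanned by $\tilde u_z=u_z\otimes\varphi_2\otimes s_0$, where $\varphi_2$ is the Gaussian in the two new variables. Denote by $q_z$ the projection onto it.

With $\tilde\psi=\psi\times\id$, the operator $\tilde UL_{\id}-L_{\tilde\psi}\tilde U$ equals $V^*KV$, where $K$ has kernel $k_{\tilde U}(w,w')\gamma(w'-\tilde\psi(w))$. By Schur's test, $B=\tilde UL_{\id}\tilde U^*-L_{\tilde\psi}$ is bounded. From \eqref{dpi} and $\pi(w)^*L_F\pi(w)=L_{F(w+\cdot)}$ we obtain
\[
D_z=L_{\mathbf f(z,\cdot)}+B_z,\qquad B_z=\pi(\chi(z))^*B\,\pi(\chi(z)),
\]
with $\mathbf f$ as in \eqref{f}.

\emph{Step 2: deformation to a constant family.} Follow in turn the three paths
\[
\tau D_z\quad(\tau\text{ from }\infty\text{ to }1),\qquad L_{\mathbf f(z,\cdot)}+sB_z\quad(s\text{ from }1\text{ to }0),
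\]
\[
L_{F_s(z,\cdot)}\quad(s\text{ from }0\text{ to }1),
\]
where $F_s$ is given by Lemma \ref{deform}. By Lemma \ref{loc}, the resolvents at $\pm i$ of all these operators are uniformly bounded from $H$ to $\cQ$. We have
\begin{align*}
|\la(L_F-L_{F'})u,u'\ra|&\lesssim\sup_v\la v\ra^{-2}|F(v)-F'(v)|\;\|u\|_\cQ\|u'\|_\cQ,\\
|\la(B_z-B_{z'})u,u'\ra|&\lesssim|z-z'|\,\|u\|_\cQ\|u'\|_\cQ .
\end{align*}
The resolvent identity shows that on the last two paths the resolvents are uniformly continuous in $(z,s)$, in operator norm. For the first path, note that the spectrum $\Sigma$ of $D_z$ does not depend on $z$ and has $0$ as an isolated point. The functions $(\tau\lambda+i)^{-1}$, $1\le\tau\le\infty$, thus form a compact path in $C_0(\Sigma)$. For each $h\in C_0(\Sigma)$, the map $z\mapsto h(D_z)$ is uniformly continuous, since this holds for the generators $(\lambda\pm i)^{-1}$.

Applying \eqref{graph}, choosing the sign of $\varepsilon$ and reparametrizing, we get projections $\sP_{z,s}$, uniformly continuous on $X\times[0,1]$, such that
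\[
\sP_{z,0}=\sP_0+q_z,\qquad\sP_{z,1}\text{ does not depend on }z .
\]

\emph{Step 3: the determinant.} Let $\Pi$ be the projection onto a large finite set of Hermite functions, tensored with the identity of $\mathbb S$. Then $1-\Pi$ has small norm from $\cQ$ to $H$. Hence $\sP_{z,s}-\sP_0$ is uniformly near its compression by $\Pi$, and the spectrum of $\Pi\sP_{z,s}\Pi$ is uniformly near $\{0,1\}$. Let $E_{z,s}\subset\Pi H$ be its spectral subspace for the part near $1$. These subspaces depend uniformly continuously on $(z,s)$. The space $E_{z,1}$ is constant, and
\[
E_{z,0}=\Pi\sP_0H\oplus\C\,\Pi\tilde u_z .
\]
Fix an orthonormal basis of $E_{z,1}$. Move it to $s=0$ in finitely many small steps, independent of $z$, by projecting and orthonormalizing. This gives an orthonormal basis $e_1(z),\dots,e_r(z)$ of $E_{z,0}$ which is uniformly continuous in $z$.

If $\Omega$ is a fixed unit volume element of $\Pi\sP_0H$, then
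\[
e_1(z)\wedge\dots\wedge e_r(z)=\Omega\wedge e(z)
\]
for a unique unit vector $e(z)\in\C\,\Pi\tilde u_z$, which is uniformly continuous in $z$. Since $\|q_ze(z)\|=\|\Pi\tilde u_z\|\ge1/2$, the vector $q_ze(z)/\|q_ze(z)\|$ is uniformly continuous too. It is a unimodular multiple of $\tilde u_z$. The multiplier is continuous and $X$ is simply connected, so it has the form $e^{-2\pi i\phi_0(z)}$ with $\phi_0$ continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (ii)$\Rightarrow$(i)]
Let $b=\chi^*\theta-\theta$. By \eqref{dpi},
\[
\frac1{2\pi i}\,du_z=b\,u_z-\sigma(d\chi,Z)u_z+\pi(\chi(z))^*U\pi(z)\,\sigma(dz,Z)\varphi .
\]
The last two terms are bounded in $L^2$, uniformly in $z$. Integrating along a segment,
\[
\big\|u_{z'}-e^{2\pi i\int_{[z,z']}b}\,u_z\big\|\le C|z-z'| .
\]
Put $\Delta(z,z')=\phi_0(z')-\phi_0(z)-\int_{[z,z']}b$, with $\phi_0$ from Proposition \ref{section}. It follows that, for some $\delta>0$, we have $|e^{2\pi i\Delta(z,z')}-1|\le1$ whenever $|z-z'|\le\delta$. As $\Delta$ is continuous and $\Delta(z,z)=0$, we get $|\Delta(z,z')|\le1/6$ for these pairs. This is condition (ii) of Lemma \ref{action}.
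\end{proof}

\section{Quantization of coarse symplectic maps}\label{S6}

Now let $\chi$ be coarsely symplectic. We work on $L^2(Y)$, where
\[
Y=X\times X\times\R^4\ni(z,w,t).
\]
Define
\[
v=(w-\chi(z),t),\qquad\tilde v=(\psi(w)-z,t)=\mathbf f(z,v).
\]
Both $(z,v)$ and $(w,\tilde v)$ are global coordinates on $Y$. The changes of coordinates are bi-Lipschitz and preserve Lebesgue measure. With $\phi$ from Lemma \ref{action}(iii), put
\[
\Phi=\phi(z)+\tfrac12\sigma(\chi(z),w),\qquad\alpha_1=\tfrac12\sigma(z,dz),\qquad\alpha_2=\tfrac12\sigma(w,dw)-d\Phi .
\]
The forms $d\alpha_1$ and $d\alpha_2$ are bounded. Formula \eqref{shift} with $h=w-\chi(z)$ gives
\begin{equation}\label{gauge}
|\alpha_2-\alpha_1|\le C\la v\ra .
\end{equation}
This is the only place where the hypothesis on $\chi$ is used. Let $g_0$ be the normalized Gaussian on $\R^\ell$, and define two isometries $L^2(\R^d)\to L^2(Y)$ by
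\[
J_1f=Vf(z)\,g_0(v),\qquad J_2f=e^{-2\pi i\Phi}\,Vf(w)\,g_0(\tilde v).
\]
We shall show that the projections $q_j=J_jJ_j^*$ are equivalent in an algebra of operators which move the variable $z$ by a bounded amount.

\subsection{An algebra with cancellation}
For $\lambda\in4\Z^n$, let $H_\lambda\subset L^2(Y)$ consist of the functions supported where $z\in\lambda+[0,4)^n$. A bounded operator has \emph{finite propagation} if its block from $H_\mu$ to $H_\lambda$ vanishes when $|\lambda-\mu|$ is large. A \emph{block projection of rank $r$} is a direct sum $\Pi=\bigoplus\Pi_\lambda$ of projections of the same finite rank $r$ in the spaces $H_\lambda$. Let $\fB$ be the norm closure of the set of operators $\Pi T\Pi$, where $\Pi$ is a block projection and $T$ has finite propagation. This is the algebra denoted by $UC^*$ in \cite{SW}.

Any two block projections are dominated by a third one. If $\Pi$ has rank $r$, a choice of bases identifies $\Pi\fB\Pi$ with $M_r(\fA)$. Here
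\[
\fA=\ell^\infty(\Z^n)\rtimes\Z^n
\]
is the closure of the operators of finite propagation on $\ell^2(\Z^n)$. Thus $\fB$ is a $C^*$-algebra, and it is the inductive limit of these corners. We use the standard facts on $K_0$ of inductive limits \cite{Bla}. We have $K_0(\fB)=K_0(\fA)$. Murray--von Neumann classes of projections in $\fB$ correspond to isomorphism classes of finitely generated projective right $\fA$-modules. A block projection of rank $r$ corresponds to $\fA^r$.

We also need two results of Rieffel \cite[Theorems 2.3 and 7.1]{Rie} on unital $C^*$-algebras. The Bass stable rank is at most the topological stable rank, and the latter increases by at most one in a crossed product by $\Z$. The topological stable rank of $\ell^\infty$ is one, because its invertible elements are dense. So the Bass stable rank of $\fA$ is at most $n+1$. Explicitly, if $a_0,\dots,a_{n+1}\in\fA$, then
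\begin{equation}\label{bass}
\sum_{j=0}^{n+1}\fA a_j=\fA\quad\Longrightarrow\quad\sum_{j=1}^{n+1}\fA(a_j+t_ja_0)=\fA\ \text{ for some }t_j\in\fA .
\end{equation}

\begin{lemma}\label{cancel}
Let $q,q'\in\fB$ be projections with $[q]=\pm[q']$ in $K_0(\fB)$. Suppose that a subprojection of $q$ is equivalent to a block projection of rank at least $n+1$. Then there is $S\in\fB$ with $S^*S=q$ and $SS^*=q'$.
\end{lemma}

\begin{proof}
Let $M$ and $M'$ be the corresponding modules, with $M=\fA^{n+1}\oplus M_0$. A translation invariant mean of the diagonal entries is a tracial state on $\fA$. Its value on $[M]$ is positive and its value on $[M']$ is non-negative, so the sign is $+$. Hence $\fA^r\oplus M\cong\fA^r\oplus M'$ for some $r$. We remove the copies of $\fA$ one at a time, as in \cite{War}; it suffices to treat $r=1$.

The generator of $\fA$ on the right corresponds to an element $(c,a,y)$ of $\fA\oplus\fA^{n+1}\oplus M_0$ on which some module homomorphism into $\fA$ takes the value $1$. Write this as $c_0c+\sum c_ja_j+l(y)=1$, and apply \eqref{bass} with $a_0=c_0c+l(y)$. The automorphism of $\fA\oplus M$ which adds $t_j(c_0c+l(y))$ to the coordinate $a_j$ reduces us to the case $\sum\fA a_j=\fA$. A second triangular automorphism then makes $c=1$, and a third one makes $a=0$ and $y=0$. Passing to the quotient by the submodule generated by this element gives $M\cong M'$.
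\end{proof}

\subsection{A path of Dirac operators}

\begin{proposition}\label{Kclass}
The projections $q_1,q_2$ belong to $\fB$, and $[q_1]=\pm[q_2]$ in $K_0(\fB)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the operators.} Take $k=n+2\ell$ in Section \ref{S4}. Given a frame $\Xi=(\Xi_1,\dots,\Xi_{n+\ell})$ of vector fields on $Y$, a real one-form $\alpha$ and a map $F:Y\to\R^\ell$, consider on $L^2(Y)\otimes\mathbb S$ the operator
\[
D(\Xi,\alpha,F)=\sum_{j=1}^{n+\ell}\gamma_jP_j+\sum_{j=1}^{\ell}\gamma_{n+\ell+j}F^j,\qquad P_j=\frac1{2\pi i}\Xi_j-\alpha(\Xi_j),
\]
where $F^j$ are the components of $F$. For $0\le s\le1$ we use the frames
\[
\Xi^s=\big(\partial_z+s\chi'(z)^T\partial_w,\;\partial_w,\;\partial_t\big),\qquad
\tilde\Xi^s=\big(\partial_z,\;\partial_w+s\psi'(w)^T\partial_z,\;\partial_t\big).
\]
Each consists of commuting divergence free fields, and its coefficient matrix is bounded with bounded inverse. Follow the path
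\begin{multline*}
(\Xi^1,\alpha_1,\rho v)\longrightarrow(\Xi^0,\alpha_1,\rho v)\longrightarrow(\Xi^0,\alpha_2,\rho v)\\
\longrightarrow(\Xi^0,\alpha_2,\tilde v)\longrightarrow(\tilde\Xi^1,\alpha_2,\tilde v).
\end{multline*}
The first and last arrows vary $s$ in the frames; note that $\Xi^0=\tilde\Xi^0$. The second arrow is linear interpolation. The third one is the family $F_s(z,v)$ of Lemma \ref{deform}, run backwards.

At the initial point, in the coordinates $(z,v)$, the operator is built from $(2\pi i)^{-1}\partial_{z_j}-\theta_j(z)$, $(2\pi i)^{-1}\partial_{v_j}$ and $\pm v_j$. By Lemma \ref{osc} and \eqref{LLL}, its kernel is the range of $J_1$ tensored with a line in $\mathbb S$. At the final point the same holds, up to signs, in the coordinates $(w,\tilde v)$ and after conjugation by $e^{2\pi i\Phi}$. There the kernel is the range of $J_2$ tensored with a line.

\emph{Step 2: the resolvents are continuous.} Let $\cE$ be the completion of $C_c^\infty(Y)\otimes\mathbb S$ for the norm
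\[
\|u\|_\cE=\|(d-2\pi i\alpha_1)u\|+\|\la v\ra u\| .
\]
Along the path, the commutators $[P_i,P_j]=-(2\pi i)^{-1}d\alpha(\Xi_i,\Xi_j)$ are bounded functions. By \eqref{adm}, the commutators $[P_i,F^j]$ are $O(\la v\ra)$. For test functions we therefore have
\[
\|Du\|^2=\sum_j\|P_ju\|^2+\||F|u\|^2+O\big(\|\la v\ra u\|\,\|u\|\big).
\]
With \eqref{adm} and \eqref{gauge} this gives, uniformly along the path,
\begin{equation}\label{ell}
\|u\|_\cE\asymp\|Du\|+\|u\| .
\end{equation}
Each $D$ is symmetric. If $u$ and $Du$ are in $L^2$, then $u\in H^1_{\mathrm{loc}}$ by ellipticity. Cutting off at scale $r$ produces a commutator of norm $O(1/r)$. Hence test functions are dense in the maximal domain, and $D$ is self-adjoint with domain $\cE$.

On the first, second and fourth arrows, $D$ is a Lipschitz function of the parameter with values in the bounded operators from $\cE$ to $L^2$. For the second arrow this is \eqref{gauge}. On the third arrow,
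\[
|\la(D_s-D_{s'})u,u'\ra|\le\sup_{z,v}\la v\ra^{-2}|F_s-F_{s'}|\;\|u\|_\cE\|u'\|_\cE .
\]
By \eqref{ell} and the resolvent identity, $R=(D+i)^{-1}$ is norm continuous along the whole path.

\emph{Step 3: the resolvents are matrices over $\fB$.} Since $\|[D,e^{i\zeta\cdot z}]\|\le C|\zeta|$, we have
\[
\|e^{i\zeta\cdot z}Re^{-i\zeta\cdot z}-R\|\le C|\zeta|,\qquad\zeta\in\R^n.
\]
Let $\eta\in\cS(\R^n)$ have integral one and compactly supported Fourier transform. The average of $e^{i\zeta\cdot z}Re^{-i\zeta\cdot z}$ against $r^n\eta(r\zeta)\,d\zeta$ has finite propagation, and it differs from $R$ by $O(1/r)$.

Next restrict $u\in\cE$ to the cell $z\in\lambda+[0,4)^n$, multiply by $e^{-\pi i\sigma(\lambda,z)}$, and use the coordinates $(z-\lambda,v)$. The form $\alpha_1$ is replaced by the bounded form $\frac12\sigma(z-\lambda,dz)$. We obtain an element of the fixed Hilbert space
\[
\{u\in H^1((0,4)^n\times\R^\ell):\ \la v\ra u\in L^2\},
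\]
and the squares of the norms of these elements have sum $O(\|u\|_\cE^2)$. That space is compactly embedded in $L^2$ by Rellich's theorem. So for each $\delta>0$ there is a block projection $\Pi$ with $\|(1-\Pi)u\|\le\delta\|u\|_\cE$. By \eqref{ell}, applied to $R$ and $R^*$, we get $\|R-\Pi R\Pi\|\lesssim\delta$. Combining the two approximations, $R$ is a matrix over $\fB$. The same follows for $h(D)$, for every $h\in C_0(\R)$.

\emph{Step 4: the class.} By \eqref{graph} and Steps 2 and 3, the class $[\sP(D)]-[\sP_0]\in K_0(\fB)$ is defined and is constant along the path. At each end we continue the path by $\tau D$, $1\le\tau\le\infty$. Lemma \ref{osc} shows that $q_1,q_2\in\fB$, and that the class equals both $\pm[q_1]$ and $\pm[q_2]$.
\end{proof}

\subsection{Construction of the operator}

\begin{proof}[Proof of Theorem \ref{main}, (i)$\Rightarrow$(iii)]
We first check that Lemma \ref{cancel} applies to $q_1$. Choose $g\in C_c^\infty((0,2)^d)$ with $\sum_{j\in\Z^d}|g(\cdot-j)|^2=1$. The functions $\pi(\mu)g$, $\mu\in2\Z^n$, are orthonormal. Hence so are the functions $h_\mu=J_1\pi(\mu)g$. The component of $h_\mu$ in $H_\lambda$ has norm $O(\la\lambda-\mu\ra^{-N})$ for every $N$.

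Take an orthonormal family $(e_\mu)_{\mu\in2\Z^n}$ with $e_\mu\in H_\lambda$ when $\mu\in\lambda+[0,4)^n$. It spans the range of a block projection of rank $2^n\ge n+1$. Consider the partial isometry which sends $e_\mu$ to $h_\mu$. By Schur's test it is the norm limit of its truncations to $|\lambda-\mu|\le r$. Each truncation has finite propagation and blocks of rank at most $2^n$, so it belongs to $\fB$. Thus the partial isometry belongs to $\fB$, and its final projection is dominated by $q_1$.

Proposition \ref{Kclass} and Lemma \ref{cancel} now give $S\in\fB$ with $S^*S=q_1$ and $SS^*=q_2$. Then $J_2^*SJ_1$ is unitary on $L^2(\R^d)$. Choose $S'$ of finite propagation with $\|S-S'\|<1$. The operator
\[
T=J_2^*S'J_1
\]
is invertible, and it remains to estimate its Gabor matrix
\[
k_T(w_0,z_0)=\la S'J_1\pi(z_0)\varphi,\;J_2\pi(w_0)\varphi\ra .
\]
We have
\[
|J_1\pi(z_0)\varphi|=e^{-\pi|z-z_0|^2/2}g_0(v),\qquad|J_2\pi(w_0)\varphi|=e^{-\pi|w-w_0|^2/2}g_0(\tilde v),
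\]
and $|z-\psi(w_0)|\le|\tilde v|+C|w-w_0|$. The components of these two functions in $H_\lambda$ therefore have norms $O(\la\lambda-z_0\ra^{-N})$ and $O(\la\lambda-\psi(w_0)\ra^{-N})$. Since $S'$ has finite propagation,
\[
|k_T(w_0,z_0)|\le C_N\la z_0-\psi(w_0)\ra^{-N}\asymp\la w_0-\chi(z_0)\ra^{-N}
\]
for every $N$. So $T\in\FIO(\chi)$, and Theorem \ref{main} is proved.
\end{proof}

\section{Canonical transformations and Schr\"odinger equations}\label{S7}

In the next two corollaries $\chi$ is only assumed to be Lipschitz.

\begin{corollary}\label{lip}
Let $\chi$ be a Lipschitz quasi-isometry of $\R^{2d}$ with $\chi'(z)\in Sp(d,\R)$ for almost every $z$. Then $\FIO(\chi)$ contains a unitary operator. This holds in particular for every bi-Lipschitz canonical transformation.
\end{corollary}

\begin{proof}
The locally bounded form $\chi^*\theta-\theta$ is closed in the sense of distributions. It is therefore the differential of a locally Lipschitz function. Let $\chi+h$ be a smooth Lipschitz map close to $\chi$. By \eqref{shift}, the smooth form $b=(\chi+h)^*\theta-\theta$ satisfies $b-d\phi_0\in L^\infty$ for a locally Lipschitz $\phi_0$. This gives condition (ii) of Lemma \ref{action} on almost every segment, and by continuity on all of them. Theorem \ref{main} applies.
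\end{proof}

For example, the flow at any time of a Hamiltonian with Lipschitz gradient has a unitary quantization. We do not claim that this operator is the propagator of the Weyl quantization of that Hamiltonian.

\begin{corollary}\label{hom}
Let $\chi$ be a Lipschitz quasi-isometry with $\chi(rz)=r\chi(z)$ for $r>0$. Then $\FIO(\chi)$ contains an invertible operator if and only if $\chi'(z)\in Sp(d,\R)$ almost everywhere.

In particular, a matrix $\chi\in GL(2d,\R)$ is implemented by a symmetry if and only if it is symplectic. The symmetries which implement it are then the operators $\mu(\chi)T$, with $T$ invertible in $\Psi$.
\end{corollary}

\begin{proof}
Sufficiency is Corollary \ref{lip}. Conversely, Theorem \ref{main}, Lemma \ref{action} and \eqref{shift} give $b=\chi^*\theta-\theta=d\phi+\beta$, with $\phi$ locally Lipschitz and $\beta$ bounded. Let $\delta_r(z)=rz$. Then $r^{-2}\delta_r^*b=b$, while $r^{-2}\delta_r^*\beta=O(1/r)$. Letting $r\to\infty$ we find $db=0$, that is, $\chi^*d\theta=d\theta$ almost everywhere. The last assertion follows from $\mu(\chi)\in\FIO(\chi)$ and Corollary \ref{out}.
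\end{proof}

Invertible operators of the form $\mu(\chi)T$ are instances of the generalized metaplectic operators of \cite{CGNR2}.

\begin{example}
(i) Let $a:\R^d\to\R^d$ be smooth and Lipschitz. The map $\chi(x,\xi)=(x,\xi+a(x))$ preserves volume, and $\chi^*\theta-\theta$ equals $a\cdot dx$ plus an exact form. By Lemma \ref{action}, $\chi$ is implemented by a symmetry if and only if $a$ is a gradient up to a bounded error. The vector potential of a non-zero constant magnetic field does not have this property.

(ii) Let $d=1$ and $\chi(x,\xi)=(x+h(x),\xi)$, with $\|h'\|_\infty<1$. The action of the boundary of the square with opposite vertices $(0,0)$ and $(r,r)$ changes in modulus by $|r|\,|h(r)-h(0)|$. Hence $\chi$ is implemented by a symmetry if and only if $h$ is bounded. Even a displacement which grows arbitrarily slowly is obstructed.
\end{example}

Finally, consider a Schr\"odinger equation
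\begin{equation}\label{schr}
i\partial_tu=H(t)u,\qquad u(0)=u_0,
\end{equation}
with solution $u(t)=U(t)u_0$. For quadratic Hamiltonians, the evolution of the representations $W_\cA$ was described in \cite{CR} in terms of the classical flow. In the next statement $H(t)$ need not be pseudodifferential or self-adjoint, and the classical motion is part of the conclusion.

We recall from \cite[Corollary 3.3]{CGex} that for shift-invertible $\cA$ and $g\in\cS\setminus\{0\}$, the function $|W_\cA(f,g)(E_\cA z)|$ is a constant multiple of the modulus of the STFT of $f$ with a non-zero Schwartz window. Here $E_\cA\in GL(2d,\R)$ is the matrix introduced in \cite{CR}. The Gabor wave front set $WF_G(f)$ is the complement in $X\setminus\{0\}$ of the union of the open cones on which $Vf$ decays rapidly \cite{RW}.

\begin{corollary}
Fix $t$, and suppose that the propagator $U(t)$ of \eqref{schr} is a symmetry of the spaces $M^p_m$ for one value of $p$. Then there is a coarsely symplectic map $\chi_t$, unique up to a bounded error, such that
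\begin{equation}\label{transport}
\big\|m\cdot W_\cA(u(t),g)\circ E_\cA\big\|_{L^p}\asymp\big\|(m\circ\chi_t)\cdot W_\cA(u_0,g)\circ E_\cA\big\|_{L^p}
\end{equation}
for all $0<p\le\infty$, $m\in\mathscr P$, $g\in\cS\setminus\{0\}$ and shift-invertible $\cA$, with constants independent of $u_0\in\cS'$.

If $\chi_t$ can be chosen Lipschitz and positively homogeneous of degree one, then it is a canonical transformation and
\[
WF_G(u(t))=\chi_t\big(WF_G(u_0)\big).
\]
\end{corollary}

\begin{proof}
Formula \eqref{transport} says that $U(t)$ is an isomorphism from $M^p_{m\circ\chi_t}$ onto $M^p_m$. The first assertion therefore follows from Proposition \ref{calc} and Theorems \ref{rigid} and \ref{main}.

A homogeneous Lipschitz quasi-isometry is bi-Lipschitz by scaling, and it is onto by invariance of domain. It is canonical by Corollary \ref{hom}. Suppose that $Vu_0$ decays rapidly on an open cone $\Gamma$, and let $w$ range over a closed subcone of $\chi_t(\Gamma)$. For $z\notin\Gamma$ we have $|w-\chi_t(z)|\gtrsim|w|+|z|$. Splitting the integral $Vu(t)(w)=\int k_{U(t)}(w,z)Vu_0(z)\,dz$ over $\Gamma$ and its complement, we see that $Vu(t)$ decays rapidly on that subcone. This gives one inclusion. The other follows by applying the same argument to $U(t)^{-1}$.
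\end{proof}

\end{document}
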